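\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\begin{document}

\begin{center}
\Large\bf Birationally superrigid symmetric powers\\
of Fano hypersurfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We prove that every symmetric power of a Zariski general
hypersurface $F\subset{\bf P}^M$ of degree $M\geq 6$ is birationally
superrigid. Thus no symmetric power of $F$ is ruled or has a
non-trivial birational self-map. More generally, the quotient of $F^k$
by any transitive group of permutations of the factors is
superrigid, and for an arbitrary permutation group the only
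rationally connected fibrations of the quotient are the projections.
Generality is needed: for the Fermat hypersurface
the $k$-th symmetric power is not superrigid once $k\geq M-1$. The proof uses
maximal singularities, hypertangent divisors and inversion of adjunction.
\end{quote}

\noindent 0. Introduction

0.1. Symmetric powers and rigidity

0.2. Two conditions on the factor

0.3. The main result

0.4. Earlier results on products and symmetric powers

\noindent 1. Start of the proof

1.1. Valuations on a quotient

1.2. The key inequality

1.3. Deduction of the theorem and its corollaries

\noindent 2. A general point of the factor

2.1. Hypertangent divisors

2.2. Discrepancies of a mobile system

\noindent 3. Ramified maximal singularities

3.1. Partial products

3.2. Adding one factor

3.3. Proof of Proposition 2

\noindent 4. Special hypersurfaces

\section{Introduction}

\subsection{Symmetric powers and rigidity}

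The ground field is ${\bf C}$. Let $X$ be a Fano variety with
${\bf Q}$-factorial terminal singularities and Picard number 1. It is
{\it birationally superrigid} if every birational map from $X$ to the
total space of a Mori fibre space is an isomorphism. A linear system
is {\it mobile} if it has no fixed components. We use the
Noether--Fano criterion in the following form [CS, Theorem 1.26]:

{\it $X$ is birationally superrigid if and only if the pair
$(X,\frac1\mu\Sigma)$ is canonical for every mobile linear system
$\Sigma\sim_{\bf Q}-\mu K_X$, $\mu>0$.}

If $F$ is a smooth Fano variety of Picard number 1 and dimension at
least 3, then every symmetric power $\Sym^kF=F^k/S_k$ is again a
terminal ${\bf Q}$-factorial Fano variety of Picard number 1. One may
therefore ask whether it inherits superrigidity from $F$.

It need not. A smooth quartic threefold is superrigid [IM], but its
symmetric square has a non-regular birational involution: a pair of
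points goes to the residual pair on the line which they span. We show
that for a general hypersurface of index 1 and degree at least 6 the
answer is positive for all $k$ at once.

\subsection{Two conditions on the factor}

Let $F$ be a smooth Fano variety of dimension $n$ with
$\Pic F={\bf Z}K_F$. For a prime divisor $E$ over a smooth variety,
$A(E)$ is its log discrepancy, that is, the discrepancy plus 1.

{\bf Definition 1} [P3]. The variety $F$ is {\it divisorially
canonical} if
$$
A(E)-\ord_ED\geq 1
$$
for every effective ${\bf Q}$-divisor $D\sim_{\bf Q}-K_F$ and every
exceptional prime divisor $E$ over $F$.

The coefficients of such a $D$ are at most 1, since $\Pic F={\bf Z}K_F$.
So the condition implies that $(F,D)$ is log canonical. It also implies that
$(F,\frac1\mu\Sigma)$ is canonical for every mobile
$\Sigma\subset|-\mu K_F|$.

{\bf Definition 2.} The variety $F$ has {\it small multiplicities} if
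there is a dense open subset $F^\circ\subset F$ such that
$$
\mult_x(D_1\cdot D_2)\leq 4\mu^2
$$
for all $x\in F^\circ$, all $\mu\geq1$ and all $D_1,D_2\in|-\mu K_F|$
without common components.

{\bf Proposition 1.} {\it Both conditions hold for a general
hypersurface of degree $M\geq6$ in ${\bf P}^M$, and for the double cover of
${\bf P}^n$, $n\geq4$, branched over a general hypersurface of degree $2n$.}

Divisorial canonicity of these varieties is a theorem of Pukhlikov
[P3, Theorem 2]. The second condition is also known; we recall its proof in
Sec.~2.1. Throughout, ``general'' refers to the Zariski topology.

\subsection{The main result}

A subgroup $G\subset S_k$ acts on $F^k$ by permuting the factors. If
$S\subset\{1,\dots,k\}$ is a union of orbits, then $G$ acts on the
partial product $F^S$, and there is a projection
$$
p_S\colon F^k/G\to F^S/G.
$$

{\bf Theorem.} {\it Let $F$ be divisorially canonical, with small
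multiplicities, and of dimension $n\geq4$. Let $k\geq1$ and let
$G\subset S_k$ be any subgroup. Then $X=F^k/G$ is a terminal
${\bf Q}$-factorial Fano variety whose Picard number is the number of
orbits of $G$.

{\rm (i)} If $G$ is transitive, then $X$ is birationally superrigid.

{\rm (ii)} For arbitrary $G$, every dominant rational map
$X\dashrightarrow Y$ with rationally connected general fibre is the
composition of a projection $p_S$ and a birational map
$F^S/G\dashrightarrow Y$.}

{\bf Corollary 1.} {\it Let $F\subset{\bf P}^M$ be a general
hypersurface of degree $M\geq6$. Then for every $k\geq1$ the variety
$\Sym^kF$ is birationally superrigid, is not ruled, and has
$\Bir\Sym^kF=\{1\}$. For a transitive group $G\subset S_k$,
$$
\Bir(F^k/G)=N_{S_k}(G)/G.
$$
Two such quotients $F^k/G$ and $(F')^{k'}/G'$ are birational only if
$F\cong F'$, $k=k'$ and $G,G'$ are conjugate in $S_k$.}

A Fano complete intersection of index 1 and dimension $N$ has
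anticanonical degree at most $2^N$. Symmetric powers show that
the degree of a superrigid variety can be far larger. Its $N$-th root can be
within a logarithmic factor of that of ${\bf P}^N$.

{\bf Corollary 2.} {\it For infinitely many $N$ there is a birationally
superrigid Fano variety $X$ of dimension $N$ with}
$$
(-K_X)^N\geq\left(\frac{N}{8(1+\ln N)}\right)^N.
$$

In Sec.~4 we show that if infinitely many symmetric powers of $F$ are
superrigid, then all pairs $(F,D)$, $D\sim_{\bf Q}-K_F$, are log
canonical. This excludes the Fermat hypersurface. We do not know
whether this necessary condition, together with superrigidity of $F$,
can replace divisorial canonicity in the theorem. The case $M=5$ of
Corollary 1 is also left open.

\subsection{Earlier results on products and symmetric powers}

Superrigidity of a general hypersurface of index 1 was proved in [P1].
The closest result to ours is Pukhlikov's theorem on Fano direct products
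[P3], which contains the case $G=\{1\}$. The idea of treating the factors
one at a time by inversion of adjunction comes from that paper, and
parts (a), (b) of Lemma 2 below are a reformulation of its argument.

Equivariant rigidity, for which see [CS], concerns the variety $F^k$ with
its $G$-action and does not by itself give rigidity of the quotient.
To exclude a maximal singularity on $F^k$, one bounds a log discrepancy
from below by 1. On the quotient one has to bound it by the order of the
inertia group, and this order is unbounded as $k$ grows. That bound is
the new ingredient of the present paper.

Symmetric powers of rational varieties are rational [Ma]. In the other
direction, Gong and Xu [GX] recently found a non-rational smooth
Fano variety with rational symmetric square. For a {\it very general}
hypersurface of degree $M\geq6$ in ${\bf P}^M$, non-rationality of all
symmetric powers can be deduced from Totaro's theorem on zero-cycles [T].
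That argument removes countably many subvarieties from the space of
hypersurfaces. It gives no information on fibrations or birational
self-maps.

\section{Start of the proof}

\subsection{Valuations on a quotient}

Put $V=F^k$ and let $\pi\colon V\to X$ be the quotient map. A
permutation $\gamma\neq1$ with $c$ cycles has fixed locus of codimension
$n(k-c)\geq4$, and its age at a fixed point is $n(k-c)/2\geq2$. So $\pi$
is \'etale in codimension 1, $K_V=\pi^*K_X$, and $X$ is terminal by the
Reid--Tai criterion [R]. The variety $X$ is ${\bf Q}$-factorial, and
$\Pic X\otimes{\bf Q}=(\Pic V\otimes{\bf Q})^G$. This proves the first
claim of the theorem.

By a {\it valuation} we mean a valuation of the form $v=c\ord_E$, where
$E$ is a prime divisor over the variety in question and $c\geq0$ is an
integer. We put $A(v)=cA(E)$. The valuation is {\it trivial} if $c=0$ and
{\it prime} if $c=1$. The restriction of a valuation to a subfield
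containing ${\bf C}$ is again a valuation in this sense.

Let $v$ be a prime valuation of ${\bf C}(V)$. Its {\it inertia group}
consists of the elements of $G$ which preserve $v$ and act trivially on
its residue field. We recall the standard facts.

The inertia group acts faithfully on $\mathfrak m_v/\mathfrak m_v^2$,
so it is cyclic. Its order $e(v)$ is the ramification index of $v$ over
${\bf C}(X)$. A generator $\gamma$ fixes the centre of $v$ on $V$
pointwise. Since $\gamma$ multiplies a uniformizer, to first order, by a
primitive root of unity of order $e(v)$, we have for every divisor $r$ of
$e(v)$ and every $h\in{\bf C}(V)^*$:
\begin{equation}\label{div}
\gamma^rh=h\quad\Longrightarrow\quad v(h)\in\frac{e(v)}{r}\,{\bf Z}.
\end{equation}
Finally, if $v|_{{\bf C}(X)}=e(v)\ord_{\bar E}$, then the log discrepancy
of $\bar E$ over $X$ is
\begin{equation}\label{ram}
A_X(\bar E)=A(v)/e(v),
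\end{equation}
by the Hurwitz formula (see the proof of [KM, Proposition 5.20]).

\subsection{The key inequality}

Let $H_i$ be the pull-back of $-K_F$ from the $i$-th factor of $V$, so that
$-K_V=H_1+\dots+H_k$. For a linear system $\Sigma$, the number
$v(\Sigma)$ is the least value of $v$ on its members.

{\bf Proposition 2.} {\it Let
$\Sigma\subset|\mu_1H_1+\dots+\mu_kH_k|$ be a mobile linear system which is
mapped to itself by $G$, and let $\mu$ be an integer with
$0<\mu\leq\min_i\mu_i$. Then there is an effective ${\bf Q}$-divisor
$B\sim_{\bf Q}K_V+\frac1\mu\Sigma$ such that
\begin{equation}\label{key}
A(v)-\frac1\mu v(\Sigma)+v(B)\geq e(v)
\end{equation}
for every prime valuation $v$ of ${\bf C}(V)$.}

The proof is given in Sec.~3. Averaging over $G$, we may take $B$ to be
$G$-invariant. If all $\mu_i$ are equal to $\mu$, then necessarily $B=0$.

\subsection{Deduction of the theorem and its corollaries}

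{\bf Proof of (i).} Let $\bar\Sigma\sim_{\bf Q}-\mu K_X$ be a mobile
system on $X$, $\mu>0$. Its pull-back $\Sigma$ is mobile and lies in
$|-\mu K_V|$; in particular, $\mu$ is an integer. Apply Proposition 2, where now $B=0$, and divide
(\ref{key}) by $e(v)$. By (\ref{ram}),
$$
A_X(\bar E)-\frac1\mu\ord_{\bar E}\bar\Sigma\geq1
$$
for every prime divisor $\bar E$ over $X$. So $(X,\frac1\mu\bar\Sigma)$
is canonical, and the Noether--Fano criterion applies.

{\bf Proof of (ii).} We use induction on $k$. Let
$\varphi\colon X\dashrightarrow Y$ be the given map, with $Y$ projective.
We may assume that $0<\dim Y<\dim X$. Choose a resolution $X'\to X$ on
which $\varphi$ is a morphism. Let $\Sigma'$ be the pull-back to $X'$ of
a very ample system on $Y$, and $\Sigma\subset|\sum\mu_iH_i|$ the
corresponding mobile system on $V$.

Suppose that $\mu=\min_i\mu_i$ is positive, and take an invariant $B$ as in
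Proposition 2. It descends to $X$. Hence $K_{X'}+\frac1\mu\Sigma'$ is
${\bf Q}$-linearly equivalent to the divisor whose coefficient at a prime
divisor $\bar E\subset X'$ is
$$
\frac{1}{e(v)}\Bigl(A(v)-\frac1\mu v(\Sigma)+v(B)\Bigr)-1\geq0,
$$
where $v$ lies over $\bar E$. Restricting this divisor to a general
fibre of $\varphi$, we see that a multiple of the canonical class of the
fibre is effective. This is impossible, as the fibre is rationally connected
of positive dimension.

So $\mu_i=0$ for all $i$ in some orbit of $G$. Let $S$ be the complement
of that orbit. The map $\varphi\circ\pi$ depends only on the coordinates
in $S$, so $\varphi$ factors through $p_S$. A general fibre of the induced
map $F^S/G\dashrightarrow Y$ is dominated by a fibre of $\varphi$ and is
therefore rationally connected. The induction hypothesis completes the
proof. Q.E.D.

{\bf Proof of Corollary 1.} Superrigidity and the absence of rulings follow
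from the theorem and Proposition 1. In particular, all birational maps
between the quotients in question are isomorphisms.

The smooth locus of $X$ is the quotient of the open subset of $V$ on which
$G$ acts freely. This subset is simply connected, since $V$ is simply
connected and the complement has codimension at least 2. So an isomorphism
$F^k/G\to(F')^{k'}/G'$ lifts to these open subsets. By normalization it
extends to an isomorphism $F^k\to(F')^{k'}$, which conjugates $G$ to $G'$.
Such an isomorphism respects the extremal rays of the nef cones, and hence
permutes the factors. Finally, $\Aut F=\{1\}$ for a general hypersurface
[MM], so that $\Aut F^k=S_k$. All the claims follow. Q.E.D.

{\bf Proof of Corollary 2.} Let $F$ be a general hypersurface of dimension
$n\geq5$ and degree $n+1$. Put $k=\lfloor\exp(n)/n\rfloor$ and $N=nk$.
Then $\exp(n-1)\leq N\leq\exp(n)$. For $X=\Sym^kF$ we have
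$$
(-K_X)^N=\frac{N!\,(n+1)^k}{(n!)^k\,k!}.
$$
Now $N!\geq N^N\exp(-N)$, $(n!)^k\leq n^N$ and $k!\leq N^k\leq\exp(N)$.
So the degree is at least $(N/8n)^N$, and $n\leq1+\ln N$. Q.E.D.

\section{A general point of the factor}

\subsection{Hypertangent divisors}

We check that the varieties of Proposition 1 have small multiplicities.
For a double space the system $|-K_F|$ defines a finite morphism, so
$$
\mult_x(D_1\cdot D_2)\leq D_1\cdot D_2\cdot(-K_F)^{n-2}=2\mu^2.
$$

For a hypersurface we follow [P1]. Expand its equation in affine
coordinates centred at $x$ as $q_1+\dots+q_M$, with $q_i$ homogeneous of
degree $i$. For general $F$ and general $x\in F$ the forms $q_1,\dots,q_M$
are a regular sequence. For $i<M$ let $\Lambda_i$ be the linear system cut
out on $F$ by the polynomials
$$
\sum_{j=1}^i(q_1+\dots+q_j)\,s_{i-j},
$$
where $s_{i-j}$ runs over the forms of degree $i-j$. Its members have
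degree $i$ and multiplicity at least $i+1$ at $x$. Its base locus is the
intersection of $F$ with the cone $\{q_1=\dots=q_i=0\}$. No component of
that cone lies in $F$, so the base locus has codimension $i$ in $F$.

Let $Z$ be an effective cycle of codimension 2 on $F$. Intersect it in turn
with general members of $\Lambda_3,\dots,\Lambda_{M-2}$. All these
intersections are proper, and the result is an effective 1-cycle, whose
multiplicity at $x$ does not exceed its degree. Therefore
$$
\frac{\mult_xZ}{\deg Z}\cdot\frac43\cdot\frac54\cdots\frac{M-1}{M-2}\leq1.
$$
For $Z=D_1\cdot D_2$ this gives $\mult_xZ\leq3M\mu^2/(M-1)\leq4\mu^2$.

\subsection{Discrepancies of a mobile system}

For a closed subset $\Gamma$, we write $\mld_\Gamma$ for the infimum of
the log discrepancies of the prime divisors with centre in $\Gamma$. We
need two known facts.

{\it Inversion of adjunction} [EMY]. Let $P$ be a smooth divisor on a
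smooth variety $U$, and $\Gamma\subset P$ a proper closed subset. Let
$\Delta$ be a positive rational multiple of an effective divisor or of a
linear system, whose support, respectively base locus, does not contain $P$. Then
$$
\mld_\Gamma(U,P+\Delta)=\mld_\Gamma(P,\Delta|_P).
$$
In particular, $(U,P+\Delta)$ is log canonical near $P$ if
$(P,\Delta|_P)$ is log canonical. This last statement goes back to the
connectedness theorem of Shokurov and Koll\'ar [K, Chapter 17].

{\it The $4n^2$-inequality} [P2]. Let $\Sigma$ be a mobile system on a
smooth variety $U$ of dimension at least 3, and let $x\in U$ be a point with
$\mld_x(U,\frac1\mu\Sigma)<1$. Then $\mult_x(D_1\cdot D_2)>4\mu^2$ for
general $D_1,D_2\in\Sigma$.

{\bf Lemma 1.} {\it Let $x\in F^\circ$ and let $\Sigma\subset|-\mu K_F|$ be
mobile. Then}
$$
\mld_x\Bigl(F,\frac1\mu\Sigma\Bigr)\geq2.
$$

{\bf Proof.} Suppose not. Let $P$ be a general very ample divisor through
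$x$. Then $\mld_x(F,P+\frac1\mu\Sigma)<1$, and so
$\mld_x(P,\frac1\mu\Sigma|_P)<1$. The system $\Sigma|_P$ is mobile and
$\dim P=n-1\geq3$. Hence
$$
\mult_x(D_1\cdot D_2)=\mult_x(D_1\cdot D_2\cdot P)>4\mu^2,
$$
contrary to Definition 2. Q.E.D.

\section{Ramified maximal singularities}

\subsection{Partial products}

Let $\Sigma$ be a mobile system on $V$, given by a space of sections
$$
L\subset\bigotimes_{i=1}^kH^0(F,-\mu_iK_F).
$$
For $S\subset\{1,\dots,k\}$ let $L_S$ be the smallest subspace of
$\bigotimes_{i\in S}H^0(F,-\mu_iK_F)$ such that
$$
L\subset L_S\otimes\bigotimes_{i\notin S}H^0(F,-\mu_iK_F).
$$
It defines a linear system $\Sigma_S$ on $F^S$. This system is mobile,
because a fixed component of $\Sigma_S$ would pull back to a fixed
component of $\Sigma$. For $S\subset S'$ we have
$(\Sigma_{S'})_S=\Sigma_S$.

Fix $\mu>0$. For a valuation $v$ of ${\bf C}(V)$ let $v_S$ be its
restriction to ${\bf C}(F^S)$, and put
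$$
a_v(S)=A(v_S)-\frac1\mu v_S(\Sigma_S).
$$
This number depends only on $v_S$, is homogeneous of degree 1 in it, and
vanishes when $v_S$ is trivial.

\subsection{Adding one factor}

Let $i\notin S$ and $S'=S\cup\{i\}$. We say that $i$ {\it collides with}
$S$ if, for some $j\in S$, the centre of $v_{S'}$ on $F^{S'}$ lies in the
diagonal $\{x_i=x_j\}$.

{\bf Lemma 2.} {\it Assume that $\mu_i=\mu$.

{\rm (a)} We always have $a_v(S')\geq a_v(S)$.

{\rm (b)} If $v_S$ is trivial and $v_{S'}$ is not, then $a_v(S')\geq1$.

{\rm (c)} If $v_S$ is trivial and $i$ collides with $S$, then $a_v(S')\geq2$.

{\rm (d)} If $v_S$ is non-trivial and $i$ collides with $S$, then
$a_v(S')\geq a_v(S)+1$.}

{\bf Proof.} We shall use the following standard remark. In a family of
pairs, the log discrepancies of the divisors which dominate the base can be
computed on a general fibre. Indeed, a log resolution of the family
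restricts to a log resolution of a general fibre.

Suppose first that $v_S$ is trivial. If $v_{S'}$ is trivial too, there is
nothing to prove. Otherwise $v_{S'}$ is a positive integer multiple of a
prime valuation whose centre dominates $F^S$. On a general fibre $F$ of
$F^{S'}\to F^S$ the system $\Sigma_{S'}$ cuts out a mobile subsystem of
$|-\mu K_F|$. By Definition 1 the corresponding pair is canonical. This gives (b), and (a) in
the present case.

If $i$ collides with $S$, the centre of $v_{S'}$ is the section
$\{x_i=x_j\}$. It meets a general fibre in the point $x_j$, which lies in
$F^\circ$. So (c) follows from Lemma 1.

Now let $v_S=c\ord_E$ with $c\geq1$, where $E$ is a prime divisor on a
smooth birational model $Y\to F^S$. We replace $Y$ by a small neighbourhood
of the generic point of $E$, and shrink it further when needed. In
particular, $E$ is smooth and the relative canonical divisor of $Y$ over
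$F^S$ is $(A(E)-1)E$. Put
$$
U=Y\times F,\qquad P=E\times F,\qquad w=v_{S'}.
$$
The centre of $w$ on $U$ lies in $P$ and dominates $E$, and $w(P)=c$.

Expanding the sections of $L_{S'}$ in a basis of $H^0(F,-\mu K_F)$, we see
that $\ord_P\Sigma_{S'}=\ord_E\Sigma_S$. So a general member of
$\Sigma_{S'}$ pulls back to $U$ as
$$
(\ord_E\Sigma_S)\,P+D,
$$
where $D$ is effective and does not contain $P$. Writing $A_U$ for the log
discrepancy over $U$, we obtain
$$
w(\Sigma_{S'})\leq v_S(\Sigma_S)+w(D),\qquad
A(w)=A(v_S)+A_U(w)-w(P).
$$
Consequently
\begin{equation}\label{step}
a_v(S')-a_v(S)\geq A_U(w)-w(P)-\frac1\mu w(D).
\end{equation}
The right-hand side is the log discrepancy of $w$ for the pair
$(U,P+\frac1\mu D)$.

For general $y\in E$ the restriction $D_y$ of $D$ to $\{y\}\times F$ is a
member of $|-\mu K_F|$. The pair $(F,\frac1\mu D_y)$ is log canonical by
Definition 1. After shrinking $Y$, the pair $(P,\frac1\mu D|_P)$ is
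therefore log canonical. By inversion of adjunction the right-hand side of
(\ref{step}) is non-negative, which proves (a).

If $i$ collides with $S$, the centre of $w$ on $U$ is the section
$$
\Gamma=\{(y,x_j(y))\mid y\in E\}\subset P.
$$
It meets each fibre of $P\to E$ in one point. Shrinking $Y$ once more, we
get from inversion of adjunction and Definition 1 that
$$
\mld_\Gamma\Bigl(U,P+\frac1\mu D\Bigr)
=\mld_\Gamma\Bigl(P,\frac1\mu D|_P\Bigr)
=\mld_{x_j(y)}\Bigl(F,\frac1\mu D_y\Bigr)\geq1
$$
for general $y\in E$. Since $w$ is a positive integer multiple of a prime
valuation centred on $\Gamma$, the right-hand side of (\ref{step}) is at
least 1. This proves (d). Q.E.D.

\subsection{Proof of Proposition 2}

We argue by induction on $k$, for all subgroups $G$ at once. It is enough
to treat $\mu=\mu_0:=\min_i\mu_i$. Indeed, for a smaller $\mu$ we add to $B$
the divisor $(\frac1\mu-\frac1{\mu_0})D$, where $D$ is any member of $\Sigma$.

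So let $\mu=\mu_0$, and put
$$
I=\{1,\dots,k\},\qquad T=\{i\in I\mid\mu_i>\mu\}.
$$
The set $T$ is a proper $G$-invariant subset of $I$, and $\Sigma_T$ is
mapped to itself by the image $G_T$ of $G$ in the symmetric group of $T$.
Let $B_T$ be the divisor on $F^T$ given by the induction hypothesis for
$G_T$, $\Sigma_T$ and $\mu$. If $T$ is empty, put $B_T=0$. Let $B$ be the
pull-back of $B_T$ to $V$. Then $B\sim_{\bf Q}K_V+\frac1\mu\Sigma$, since
$\mu_i=\mu$ for $i\notin T$.

Let $v$ be a prime valuation of ${\bf C}(V)$, let $e=e(v)$, and let $\gamma$
generate the inertia group of $v$. We have to show that
$$
a_v(I)+v(B)\geq e.
$$
Lemma 2 applies whenever we add an index from $I\setminus T$. In particular,
\begin{equation}\label{mono}
a_v(I)\geq a_v(S)\qquad\mbox{for all }S\supset T.
\end{equation}

{\it Case 1: $v_T$ is non-trivial.} Write $v_T=cv'$ with $v'$ prime. Let $r$
be the order of the image of $\gamma$ in $G_T$. This image belongs to the
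inertia group of $v'$, so $e(v')\geq r$. The element $\gamma^r$ acts
trivially on ${\bf C}(F^T)$, so $c\geq e/r$ by (\ref{div}). By
(\ref{mono}) and the choice of $B_T$,
$$
a_v(I)+v(B)\geq a_v(T)+v_T(B_T)\geq c\,e(v')\geq e.
$$

{\it Case 2: $v_T$ is trivial and $e=1$.} Add the indices of $I\setminus T$
to $T$ one at a time, and stop at the first set $S$ for which $v_S$ is
non-trivial. Then $a_v(S)\geq1$ by Lemma 2(b), and (\ref{mono}) gives the
claim.

{\it Case 3: $v_T$ is trivial and $e>1$.} The centre of $v$ dominates $F^T$
and is fixed pointwise by $\gamma$. Hence $\gamma$ fixes every index in $T$.
Choose a cycle $(i_1\,\dots\,i_r)$ of $\gamma$ of length $r\geq2$. It lies
in $I\setminus T$, and $r$ divides $e$. Put
$$
T_j=T\cup\{i_1,\dots,i_j\},\qquad j=1,\dots,r.
$$
The element $\gamma^r$ acts trivially on ${\bf C}(F^{T_r})$. By (\ref{div})
we can write
$$
v_{T_r}=\frac er\,w,
$$
where $w$ is a valuation of ${\bf C}(F^{T_r})$ with integer values. Its
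centre lies in the diagonal $\{x_{i_1}=\dots=x_{i_r}\}$. So $i_{j+1}$
collides with $T_j$ for $j=1,\dots,r-1$.

We now apply Lemma 2 to the valuation $w$ and the system $\Sigma_{T_r}$.
If $w_{T_1}$ is trivial, then $a_w(T_2)\geq2$ by (c). If it is non-trivial,
then $a_w(T_1)\geq1$ by (b), and again $a_w(T_2)\geq2$ by (d). For $j\geq2$
the valuation $w_{T_j}$ is non-trivial, since its centre lies in a diagonal.
So (d) gives $a_w(T_{j+1})\geq a_w(T_j)+1$. Thus $a_w(T_r)\geq r$, and by
(\ref{mono})
$$
a_v(I)\geq a_v(T_r)=\frac er\,a_w(T_r)\geq e.
$$
This proves Proposition 2, and with it the theorem. Q.E.D.

\section{Special hypersurfaces}

{\bf Proposition 3.} {\it Let $F$ be a smooth Fano variety of dimension
$n\geq3$ with $\Pic F={\bf Z}K_F$.

{\rm (i)} If $(F,D)$ is not log canonical for some effective
$D\sim_{\bf Q}-K_F$, then $\Sym^kF$ fails to be birationally superrigid for all
sufficiently large $k$.

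{\rm (ii)} If $F$ is the Fermat hypersurface of degree $M$ in ${\bf P}^M$,
then $\Sym^kF$ fails to be birationally superrigid for every $k\geq M-1$.}

{\bf Proof.} (i) Since $\Pic F={\bf Z}K_F$, we may assume by convexity that
$D$ has irreducible support. Take a sufficiently divisible $\mu$. Let
$s\in H^0(F,-\mu K_F)$ be an equation of $\mu D$, and let $s'$ be a section of
the same bundle which does not vanish identically on the support of $D$.
Consider the symmetric sections
$$
\prod_{i=1}^ks(x_i),\qquad
\sum_{i=1}^ks'(x_i)\prod_{j\neq i}s(x_j)
$$
on $V=F^k$. They have no common component. So they span a mobile pencil
$\Sigma\subset|-\mu K_V|$, which is the pull-back of a mobile pencil on
$\Sym^kF$.

Let $E$ be a prime divisor on a resolution $\tilde F\to F$ with
$\ord_ED>A(E)$. Let $v$ be the order of vanishing along
$E^k\subset\tilde F^k$. Then
$$
A(v)-\frac1\mu v(\Sigma)\leq kA(E)-(k-1)\ord_ED,
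$$
which is negative for large $k$. By (\ref{ram}) the corresponding pair on
$\Sym^kF$ is not canonical, and the Noether--Fano criterion gives the claim.

(ii) Choose coordinates in which $F$ is given by
$z_0^M-z_1^M+z_2^M+\dots+z_M^M=0$, and let $E$ be the exceptional divisor of
the blow up of the point $(1:1:0:\dots:0)$. Use the same construction with
$\mu=1$, $s=z_0-z_1$ and $s'=z_2$. Here $A(E)=M-1$, $\ord_Es=M$ and
$\ord_Es'=1$, so that
$$
A(v)-v(\Sigma)\leq k(M-1)-(k-1)M-1=M-1-k.
$$
For $k\geq M-1$ this is not positive, and we conclude as before. Q.E.D.

\section*{References}

\begin{list}{}{\leftmargin=1.6cm\labelwidth=1.4cm}

\item[{[CS]}] Cheltsov I.A. and Shramov K.A., Log canonical thresholds of
smooth Fano threefolds. Russian Math. Surveys {\bf 63} (2008), 859--958.

\item[{[EMY]}] Ein L., Musta\c{t}\u{a} M. and Yasuda T., Jet schemes, log
discrepancies and inversion of adjunction. Invent. Math. {\bf 153} (2003),
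519--535.

\item[{[GX]}] Gong T. and Xu S., Irrationality of the first stabilization of
a complex smooth cubic threefold. Preprint, arXiv:2609.21642.

\item[{[IM]}] Iskovskikh V.A. and Manin Yu.I., Three-dimensional quartics and
counterexamples to the L\"uroth problem. Math. USSR Sb. {\bf 15} (1971),
141--166.

\item[{[K]}] Koll\'ar J. et al., Flips and abundance for algebraic
threefolds. Ast\'erisque {\bf 211} (1992).

\item[{[KM]}] Koll\'ar J. and Mori S., Birational geometry of algebraic
varieties. Cambridge University Press, 1998.

\item[{[Ma]}] Mattuck A., The field of multisymmetric functions. Proc. Amer.
Math. Soc. {\bf 19} (1968), 764--765.

\item[{[MM]}] Matsumura H. and Monsky P., On the automorphisms of
hypersurfaces. J. Math. Kyoto Univ. {\bf 3} (1964), 347--361.

\item[{[P1]}] Pukhlikov A.V., Birational automorphisms of Fano hypersurfaces.
Invent. Math. {\bf 134} (1998), 401--426.

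\item[{[P2]}] Pukhlikov A.V., Essentials of the method of maximal
singularities. In: Explicit birational geometry of 3-folds, Cambridge
University Press, 2000, 73--100.

\item[{[P3]}] Pukhlikov A.V., Birational geometry of Fano direct products.
Izv. Math. {\bf 69} (2005), 1225--1255.

\item[{[R]}] Reid M., Young person's guide to canonical singularities. Proc.
Sympos. Pure Math. {\bf 46}, Part 1 (1987), 345--414.

\item[{[T]}] Totaro B., Hypersurfaces that are not stably rational. J. Amer.
Math. Soc. {\bf 29} (2016), 883--891.

\end{list}

\end{document}
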